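# Logarithmic corrections to the Casimir amplitude of the Ising cylinder with quenched surface disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the finite-size expansion of the quenched free energy of the critical anisotropic square lattice Ising model on a cylinder of circumference $M$, with one open and one random boundary. For independent boundary spins, the Casimir amplitude converges to that of an open boundary. The leading correction is of order $1/\log^2M$, is obtained in closed form, and contains no nonuniversal factor. If the boundary magnetization is fixed to zero, the surface free energy is unchanged, but the residual free energy diverges like $\log\log M$. This ensemble therefore has no Casimir amplitude. The proofs use neither replicas nor weak disorder.

## 1 Introduction

The critical Ising cylinder can be solved exactly for open, fixed and staggered boundaries [1, 2]. Its free energy consists of a bulk term, a surface term and a universal remainder, the Casimir amplitude. A boundary of frozen random spins is harder, and the Harris criterion for it is inconclusive in two dimensions [3]. Using replicas and a one-loop renormalization group, Cardy [4] and Iglói, Turban and Berche [5] predicted that weak disorder of this kind is marginally irrelevant. Monte Carlo data support the prediction [6].

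Cervellera et al. [7] studied the Casimir amplitude by enumerating all boundary configurations for $M\le54$. Their extrapolated amplitude is compatible with that of an open boundary. From the Casimir force they placed the ensemble with zero boundary magnetization in the same class, and they suspected logarithmic corrections. The form of these corrections remained open.

In this work we determine the corrections for both ensembles and every finite anisotropy. The results are Eqs. (26)–(28). They confirm the conjectured amplitude for independent spins and show that the two ensembles are inequivalent at the order of the Casimir amplitude. Ensemble dependence has been discussed for other random systems [8, 9], but we are not aware of an earlier derivation of these expansions.

The flow of the disorder strength obtained on the way is the one predicted in [4, 5]. We prove it with the error terms that the free energy requires. Our main tool is an exact quadratic identity, similar in spirit to Smirnov's integral of the squared fermion [10]. We also use the correlation inequality of Ding, Song and Sun [11], crossing estimates [12, 13], and an argument of Aizenman and Wehr [14].

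## 2 Model and method

### 2.1 Quenched surface disorder

We use the model of [7]. The cylinder has length $L$, even circumference $M$, and critical couplings
$$z=\tanh K^{\leftrightarrow}=e^{-2K^{\updownarrow}}\in(0,1).$$
The reduced aspect ratio is $\rho=L/(Mr_\xi)$, with $r_\xi=2z/(1-z^2)$. We fix $\rho\in(0,\infty]$ and round $L$ to an integer.

One end is open. The spins $\sigma_x$ at the other end couple with strength $K^{\leftrightarrow}$ to frozen spins $\epsilon_x=\pm1$. With $\langle\cdot\rangle_0$ the thermal average for two open ends,
$$F^{(\mathrm o,\epsilon)}=F^{(\mathrm o,\mathrm o)}-M\log\cosh K^{\leftrightarrow}-\Phi^L,\qquad e^{\Phi^L}=\Big\langle\prod_x(1+z\epsilon_x\sigma_x)\Big\rangle_0 .\tag{1}$$

Let $\mathbb E$ average over all $\epsilon$, and $\mathbb E_0$ over those with $\sum_x\epsilon_x=0$. These are the ensembles (r) and $(m_{\rm B}=0)$ of [7]. With $f_\infty=\lim\mathbb E\Phi^L/M$, whose existence is shown below, define
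$$\Delta_{\rm r}(\rho,M)=Mf_\infty-\mathbb E\Phi^L,\qquad \Delta_0(\rho,M)=Mf_\infty-\mathbb E_0\Phi^L .\tag{2}$$
Their limits, if they exist, are the excess Casimir amplitudes over the open boundary.

Constants $C,c>0$ do not depend on system sizes or fields, and $\delta>0$ is arbitrarily small. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p(\mathbb E)$ norm. The dot product is bilinear, and $a\wedge b=ab^{\mathsf T}-ba^{\mathsf T}$. The operator $D_x$ takes the difference between $\epsilon_x=1$ and $\epsilon_x=-1$.

### 2.2 Derivation of the partition function

#### 2.2.1 The Pfaffian

Boundary correlations are Pfaffians of pair correlations [15]. Put
$$G^L_{xy}=z^2\operatorname{sgn}(y-x)\langle\sigma_x\sigma_y\rangle_0,\qquad (B_0)_{xy}=\operatorname{sgn}(y-x)\epsilon_x\epsilon_y .$$
The minor summation formula then gives
$$e^{2\Phi^L}=\det(1-B_0G^L).\tag{3}$$
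The pair correlation $G^L_{xy}=G^L(y-x)$ is known [1]. With $\varphi=\pi\mu/M$,
$$G^L(u)=\frac2M\sum_{\substack{0<\mu<M\\ \mu\text{ odd}}}k_L(\varphi)\sin u\varphi,\qquad k_L=\frac{\cos\frac\varphi2-\cos\frac\alpha2}{\sin\frac\varphi2+\sin\frac\alpha2\coth L\gamma},\tag{4}$$
where $\cos\frac\alpha2=\frac{1-z^2}{1+z^2}\cos\frac\varphi2$ and $e^\gamma=\sin\frac{\alpha+\varphi}2/\sin\frac{\alpha-\varphi}2$. In the notation of [7], $k_L=\cot(\psi/2)$, and (3) is proportional to $\det(\mathbf Q+\boldsymbol\kappa)$.

In the half-plane the kernel is $G(u)=\pi^{-1}\int_0^\pi k\sin u\varphi\,d\varphi$, with $k=\tan\frac{\alpha-\varphi}4$. Integration by parts gives
$$uG(u)=A-\Lambda(u),\qquad A=\frac z\pi,\qquad \Lambda(u)=O(u^{-2}).\tag{5}$$
Here $\Lambda$ is the convolution with symbol $-k'=\frac14(1-\alpha')(1+k^2)$. Since $0\le\alpha'\le1$ and $0\le k\le z$, its operator norm obeys $2\|\Lambda\|\le(1+z^2)/2<1$.

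#### 2.2.2 Blocks

A *block* is an interval $I$ of $r$ boundary sites of the half-plane, carrying fields $\epsilon_x\in[-1,1]$, with no field elsewhere. Its data are
$$\Phi_I=\tfrac12\log\det(1-B_0G),\qquad a=(1-B_0G)^{-1}\epsilon,\qquad B=(1-B_0G)^{-1}B_0 .\tag{6}$$
The vector $a$ is odd in the fields. The matrix $B$ is antisymmetric and even in the fields. Replacing $G$ by $G+E$ maps
$$a\mapsto(1-BE)^{-1}a,\qquad B\mapsto(1-BE)^{-1}B,\qquad \Phi\mapsto\Phi+\tfrac12\log\det(1-BE).\tag{7}$$

Consider two blocks $I_1<I_2$, and let $G^\times$ be the part of $G$ that connects them. With $G^\times$ deleted, their union has the data
$$\Phi_1+\Phi_2,\qquad a_*=a_1+a_2,\qquad B_*=B_1+B_2+a_1\wedge a_2 .\tag{8}$$
This is checked by multiplying out (6) and using $\epsilon\cdot Ga_i=0$ on each block. The true data follow from (7) with $E=G^\times$.

For sites $y<y'$ outside a block, expansion of the Pfaffian gives
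$$z\langle\sigma_y\rangle=\pm\,a\cdot G_{\cdot y},\qquad z^2\langle\sigma_y\sigma_{y'}\rangle=G_{yy'}-G_{\cdot y}\cdot BG_{\cdot y'},\tag{9}$$
with the upper sign for $y$ to the right of the block.

#### 2.2.3 The loop equation

For half-integer $u$, let $\epsilon^u$ be $\epsilon$ with the signs reversed to the left of $u$, and put $\lambda_u=e^{\Phi(\epsilon^u)-\Phi(\epsilon)}$. A bar and $\nabla$ denote the mean and the increment of a function across site $x$.

Let $\xi=\tau a+Bf$, where either $(\tau,f)=(1,0)$ or $\tau=0$. Put $\psi=f+G\xi$ and $\Gamma_u=\tau+\epsilon^u\cdot\psi$. The equation $\xi=\tau\epsilon+B_0\psi$ becomes
$$\xi_x=\epsilon_x\bar\Gamma_x,\qquad \nabla\Gamma_x=-2\epsilon_x\psi_x .\tag{10}$$

The sign reversal is a rank-two change, $B_0(\epsilon^u)=B_0-\epsilon\wedge\epsilon^u$. The determinant lemma gives $\lambda_u=1+\epsilon^u\cdot Ga$, and direct substitution gives $(1-B_0G)^{-1}\epsilon^u=\lambda_u\,a(\epsilon^u)$. Hence
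$$\Gamma_u=\lambda_u\,[\tau+a(\epsilon^u)\cdot f].\tag{11}$$
In particular, $\Gamma^2$ takes the same value $\Gamma_\infty^2$ at both ends of $I$.

Let $\phi_x=\phi_\zeta(x)=1/(\zeta-x)$, with $\zeta$ complex. By (10), $\nabla(\Gamma^2)=-4\xi\psi$. We multiply by $\phi_x$, sum by parts, and use $\phi_x-\phi_y=(x-y)\phi_x\phi_y$ together with (5). The result is the exact identity
$$2A(\xi\cdot\phi)^2-4\,\xi\cdot(\phi f)=\sum_{x,x+1\in I}\phi_x\phi_{x+1}\big(\Gamma_\infty^2-\Gamma_{x+1/2}^2\big)+2(\phi\xi)\cdot\Lambda(\phi\xi).\tag{12}$$

### 2.3 Bounds for arbitrary boundary configurations

#### 2.3.1 Size of the block data

Fix $\beta>0$ and let $\eta\ge r^{-1/10}$. A *test vector* of $I$ is $\phi_\zeta|_I$ with
$$\operatorname{dist}(\zeta,I)\ge\max(\eta r,\beta d),$$
where $I$ is viewed as a real segment and $d$ is the distance from $\zeta$ to its nearer end. The constant vector $\mathbf 1=\lim_{\zeta\to\infty}\zeta\phi_\zeta$ is included.

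Take $\xi=a$ and real $\zeta$ in (12). We have $|a_x|\le\bar\lambda_x$ and $2\|\Lambda\|<1$, and $\phi$ changes by a factor $1+O(1/d)$ between neighbours. The last term is therefore absorbed by the term containing $\lambda^2$, which gives
$$\sum_x|\phi_x|^2(\lambda_{x-1/2}^2+\lambda_{x+1/2}^2)\le C\|\phi\|^2 .\tag{13}$$
Every test vector is comparable in modulus to one with real $\zeta$. So (13) holds for all test vectors, and (12) yields $|a\cdot\phi|\le C\|\phi\|$.

Next take $\xi=B\phi'$ with $\phi'=\phi_{\zeta'}$, and set $y=A(\zeta'-\zeta)\,\phi\cdot B\phi'$. Using $\phi\phi'=(\phi-\phi')/(\zeta'-\zeta)$, Eqs. (11)–(13) give
$$|y(y-2)|\le C|\zeta-\zeta'|^2\|\phi\|^2\max_u|a(\epsilon^u)\cdot\phi'|^2\le C\,\Xi^2,\qquad \Xi=|\zeta-\zeta'|\,\|\phi\|\|\phi'\| .\tag{14}$$
If $C\Xi^2<1$, then $y$ cannot cross the unit circle as the fields are scaled up from zero. Thus $|y|\le C\min(\Xi,\Xi^2)$ in all cases. For test vectors $f,f'$, and with (10) and (11) for the last three bounds, we obtain
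$$\begin{gathered}|a\cdot f|\le C\|f\|,\qquad |f\cdot Bf'|\le C\|f\|\|f'\|,\\ \|a\|^2+\|\lambda\|^2\le Cr,\qquad \|Bf\|\le C\sqrt r\,\|f\|,\qquad \|B\|_{\rm HS}\le Cr .\end{gathered}\tag{15}$$

Let $b\subset I$ be a block of length at most $2\eta^2r$. Put $H_b=a_b\cdot\mathbf 1$, and let $f_b$ be the value of $f$ at a site of $b$. Analyticity in $\zeta$ and the bound $|y|\le C\Xi^2$ give
$$|a_b\cdot f-H_bf_b|\le C\eta\|f\|_b,\qquad |f\cdot B_bf'|\le C\eta\|f\|_b\|f'\|_b ,\tag{16}$$
where the norms are taken over $b$.

#### 2.3.2 Locality

We use two published results.

- In a finite ferromagnetic Ising model with arbitrary fields, the covariance of two spins is at most their zero-field correlation [11, Cor. 1.3].
- In the critical FK-Ising model on an isoradial lattice, crossing probabilities of rectangles of fixed shape stay away from 0 and 1, uniformly in size and boundary condition [13, Thm. 1.3]. The isotropic case is in [12].

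Let $\mathcal B_x(s)$ be the half-box of radius $s$ around a boundary site. For $t\ge2s$ and arbitrary boundary fields, the laws of the spins in $\mathcal B_x(s)$ under any two boundary conditions on $\mathcal B_x(t)$ have ratio at most
$$1+C\sqrt{s/t}.\tag{17}$$

To see this, note that the log-partition function of the half-annulus is supermodular in its inner and outer boundary spins. Its mixed differences are therefore at most $8J$, where $J$ is the effective coupling after each rim is contracted to one spin. Cancel the effective fields on these two spins. The first result above then bounds $\tanh J$ by the zero-field probability $\pi(s,t)$ that the rims are FK-connected.

The usual gluing of crossings [12] gives $\pi(s,t)\le1-c$, $\pi(1,s)\pi(s,t)\le C\pi(1,t)$ and $\pi(1,t)^2\asymp G(t)$. By (5), $\pi(s,t)\le C\sqrt{s/t}$, which proves (17).

We need three consequences.

**(a)** Altering the fields on an interval of length $s$ changes $\Phi$ by an amount that depends on fields and geometry beyond distance $t$ only up to $C\sqrt{s/t}$.

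**(b)** In the half-plane, $0\le D_xD_y\Phi\le C/|x-y|$.

**(c)** Let $T\subset I$ be an interval, and let $h$ be the minimum of $r$ and the distances from $T$ to the poles of $f,f'$. Altering the fields in $T$ changes $a\cdot f/\|f\|$ and $f\cdot Bf'/(\|f\|\|f'\|)$ by at most
$$C(|T|/h)^c.\tag{18}$$

Statement (a) follows from (17) because the change is the logarithm of a positive local expectation. Statement (b) follows from FKG and [11].

For (c), first take real lattice poles at distance of order $\min(d,r)$ from the relevant end of $I$. For $B$, choose the two poles in separated segments. Conditioned on the outside of a field-free half-box of comparable radius, each spin in (9) has mean $O(\min(d,r)^{-1/2})$. Thus (17) gives (18) with exponent $1/2$, up to $O(r^{-1/2})$ from replacing $G(u)$ by $A/u$.

The differences are analytic in each pole and are bounded by (15), also with $\beta$ and $\eta$ halved. The two-constants theorem, applied in each variable at scale $\min(d,r)$, extends the bound to all test vectors with a smaller exponent.

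### 2.4 Coarse graining

#### 2.4.1 Definitions

By (9), $H=a\cdot\mathbf 1$ is the total field that a block exerts on a distant spin. With $S=\sum_{x\in I}\epsilon_x$, define
$$v(r)=\mathbb EH^2/r,\qquad w(r)=\mathbb E[HS]/r .$$
Appendices A.1 and A.2 show that
$$v\to0,\qquad w^2\le v\le Cw,\qquad w\ge c/\log^2r .\tag{19}$$

A *majorant* is a nonincreasing function $\nu(r)\to0$ such that $v\le\nu^2$ and $\nu\log^5r$ is nondecreasing. We fix one and put $\eta=\nu^D$. The constant $D$ is arbitrary, but so large that all errors $O(\eta^c)$ are below $\nu^{10}$.

We write $Y=O_*(\nu^j)$ if $\|Y\|_p\le C_{p,\delta}\,\nu^{j-\delta}$ for all $p$ and $\delta$.

#### 2.4.2 Joining two blocks

Split a block at a point at least $r/4$ from its ends. Remove the fields in a gap $T$ of length $4\eta r$ around this point. By (18), this changes the normalized data of the block and of its two parts by $O(\eta^c)$.

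With the origin in the middle of $T$, sites on opposite sides of the gap satisfy
$$\frac1{y-x}=-\frac1{2\pi}\int_{\mathbb R}\phi_{it}(x)\phi_{it}(y)\,dt,\qquad x<0<y .$$
Consequently $G^\times$ is *admissible*. By this we mean that it equals $\int ff'^{\mathsf T}dm$, with normalized test vectors $f,f'$ and total mass $|m|\le C\log(1/\eta)$, plus a matrix with entries $O((\eta r)^{-3})$. By (15), the latter matrix contributes only $O(r^{-1/2})$ in (7), and we drop it.

Let $m'$ consist of the two marginals of $|m|$ and unit masses at any external test vectors. Define
$$X_i^2=\|a_i\cdot f\|_{L^2(m')}^2+\|f\cdot B_if'\|_{L^2(m'\otimes m')}\le C\log(1/\eta).$$
Each factor $G^\times$ has one end in each block. By Cauchy–Schwarz, the term of order $j$ in the expansion of (7), with $n$ normalized external vectors, is therefore at most
$$(CX_1X_2)^j(X_1+X_2)^n.\tag{20}$$

Appendix A.3 proves that $X_i=O_*(\nu)$. The series can then fail to converge only with a probability smaller than every power of $\nu$. On that event we use (15) for $a$ and $B$. The log-determinant is at most $C/\eta$, as one sees by switching on the fields in pieces of length $c\eta r$ and applying (a). We may thus truncate (7) at any order, counting $a$ as $O_*(\nu)$ and $B$ as $O_*(\nu^2)$.

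With $q=a_1\cdot Ga_2$, this gives
$$\begin{aligned}a&=(1-q)a_*+B_1Ga_2+B_2Ga_1+O_*(\nu^5),\\ B&=B_*-q\,a_1\wedge a_2+B_1GB_2+B_2GB_1+\text{odd}+O_*(\nu^6),\\ \Phi-\Phi_1-\Phi_2&=q-\tfrac12q^2-\tfrac12\operatorname{Tr}B_1GB_2G+\text{odd}+O_*(\nu^6).\end{aligned}\tag{21}$$
The first two lines are tested against normalized test vectors, and the third refers to the blocks with the gap removed. The terms called "odd" are $O_*(\nu^4)$ and odd in the fields of each block, so they have mean zero.

#### 2.4.3 The tree of blocks

Cut $I$ into leaves $b$ of a length $\ell\in[\eta^4r,\eta^2r]$, allowing one leaf to be up to twice as long. Join the leaves in a balanced binary tree of depth $O(\log(1/\eta))$. Then:

- $a$ is the sum of the $a_b$ and of the remainders $a-a_*$ of all nodes;
- $B$ is the sum of the $B_b$ and of the terms $a_1\wedge a_2$ and $B-B_*$ of all nodes.

On each level the remainders for $a$ are independent and centered, so their $L^p$ norms add in squares. The terms for $B$ are summed by Cauchy–Schwarz. For normalized $f,f'$, Eqs. (16) and (21) yield
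$$a\cdot f=\sum_bH_bf_b+O_*(\nu^3),\qquad f\cdot Bf'=\sum_{b\ne b'}\operatorname{sgn}(b'-b)H_bH_{b'}f_bf'_{b'}+O_*(\nu^4).\tag{22}$$
It follows that
$$\mathbb E(a\cdot f)(a\cdot f')=v\,f\cdot f'+O(\nu^{4-\delta}),\qquad \mathbb E(a\cdot f)S=w\,f\cdot\mathbf 1+O(\nu^{3-\delta}\sqrt r).\tag{23}$$
Using a common $\ell$ also shows that $v$ and $w$ vary by at most $O(\nu^{4-\delta})$ and $O(\nu^{3-\delta})$ between the lengths $\eta r$ and $r$.

By (22), the mean of $B$ is $O(\nu^{4-\delta})$. Independence then makes the terms $B_1GB_2$ in (21) negligible on average. By (23), the mean of $-q\,a_1\wedge a_2$ is $-v^2G^\times$ to leading order. Summing over the tree gives
$$\mathbb E\,f\cdot Bf'=-v^2\,f\cdot Gf'+O(\nu^{6-\delta}).\tag{24}$$
For two blocks separated by a gap, the last line of (21) similarly gives
$$\mathbb E[\Phi-\Phi_1-\Phi_2]=-\frac{v^2}2\sum_{x\in I_1,\,y\in I_2}G_{xy}^2+O(\nu^{6-\delta}).\tag{25}$$
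Since $D$ is arbitrary, (25) also holds when one block is longer than the other by a fixed power of $1/\nu$.

## 3 Results

**Theorem.** *Let $0<z<1$, $0<\rho\le\infty$ and $\delta>0$, and let $\mu$ run over the positive odd integers. There is a constant $R=R(z)\in(0,1]$ such that, as $M\to\infty$,*
$$\Delta_{\rm r}(\rho,M)=-\frac{\pi^2}{32\log^2M}\sum_\mu\frac1{\cosh^2(\pi\mu\rho)}+O(\log^{-3+\delta}M),\tag{26}$$
$$\Delta_0(\rho,M)=\frac R4\log\log M+O(1),\tag{27}$$
$$\Delta_0(\rho,M)-\Delta_0(\infty,M)=-\frac R{2\log M}\sum_\mu\frac{1-\tanh(\pi\mu\rho)}\mu+O(\log^{-2+\delta}M).\tag{28}$$

The rest of this section proves the theorem.

### 3.1 The effective disorder strength

Split a block into equal halves, so that $\sum_{I_1\times I_2}G_{xy}=Ar\log2$ up to a negligible error. Insert the first line of (21) into $\mathbb EH^2$ and $\mathbb E[HS]$. The terms containing $B_i$ either vanish by oddness or are negligible by (24).

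The remaining corrections are $-4\mathbb E[qH_1H_2]$ and $-\mathbb E[q(H_1S_2+H_2S_1)]$, which (23) evaluates. With $v_n=v(2^n)$, $w_n=w(2^n)$ and $\kappa=4A\log2$,
$$v_{n+1}=v_n-\kappa v_n^2+O(\nu^{6-\delta}),\qquad w_{n+1}=w_n\Big(1-\frac\kappa2v_n\Big)+O(\nu^{5-\delta}).\tag{29}$$
This holds for every majorant, and we solve it in three steps.

*Upper bound.* Take the smallest majorant,
$$\nu(r)^2=\sup_{r'}v(r')\min\{1,(\log r'/\log r)^{10}\}.$$
Between steps $n/2$ and $n$, the error in (29) is $O(\nu(2^n)^5)$. While $v$ exceeds $C\nu^{5/2}$, its inverse grows by at least $\kappa/2$ per step. Once below that level, $v$ stays of that order. Hence $v(r)\le C/\log r+o(\nu^2)$. Inserting this into the supremum gives $\nu^2\le C/\log r$, so the first error in (29) is $O(n^{-3+\delta})$.

*Exclusion of faster decay.* Suppose $v=O(n^{-\theta})$ with $1<\theta\le10$. Using the corresponding majorant and summing (29) to infinity gives $v=O(n^{1-2\theta})$. Starting from $\theta=3/2$ we would reach $\theta=2,3,5$, whereas (19) requires $v\ge cn^{-4}$. Therefore $v_n\ge n^{-3/2}$ for arbitrarily large $n$.

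Start from such an $n$. As long as $1/v_j\le j^{7/4}$,
$$1/v_{j+1}=\big(1/v_j+\kappa+O(1/j)\big)\big(1+O(j^{-9/8})\big).$$
This gives $1/v_j\le2(n^{3/2}+2\kappa j)$, so the condition persists and $1/v_j=O(j)$. Returning to (29), we find $1/v_j=\kappa j+O(j^\delta)$.

*The response $w$.* The increments of $\sqrt n\,w_n$ are now $O(n^{-2+\delta})$, so this sequence converges. A zero limit would imply $w_n=O(n^{-3/2+\delta})$, contradicting $v\le Cw$. With $R=\lim w^2/v\in(0,1]$,
$$Av(r)=\frac1{4\log r}+O(\log^{-2+\delta}r),\qquad Aw(r)^2=\frac R{4\log r}+O(\log^{-2+\delta}r).\tag{30}$$
From now on $\nu^2=C/\log r$.

### 3.2 The Casimir amplitude

Remove a gap $T$ of length $\eta M$ from the boundary ring, and regard the rest as a block $I$. By (7),
$$\Phi^L=\Phi_I+U+Y,\qquad U=\tfrac12\log\det(1-BE),\qquad E=(G^L-G)|_{I\times I},\tag{31}$$
where $Y$ is the change on restoring the fields in $T$.

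We first check that $E$ is admissible. Poisson summation gives the infinite-cylinder kernel $G^\infty(u)=\sum_j(-1)^jG(u+jM)$. The terms $j=\pm1$ are treated like $G^\times$. The other terms with $j\neq0$ are analytic up to the small error in (5).

The difference $G^L-G^\infty$ is a trigonometric polynomial with coefficients $O(M^{-1}e^{-c\mu})$. Cauchy's formula on a contour at distance $cM$ from $I$ represents all these analytic parts by test vectors, for sufficiently small $\beta$.

We may therefore expand $U$ to second order. Equation (24) gives $\mathbb E\operatorname{Tr}BE=v^2\sum G_{xy}E_{xy}$, and (22) gives $\mathbb E\operatorname{Tr}(BE)^2=v^2\sum E_{xy}^2$, both up to $O(\nu^{6-\delta})$. Hence
$$\mathbb EU=-\frac{v^2}2\sum_{x<y\in I}\big[(G^L_{xy})^2-G_{xy}^2\big]+O(\nu^{6-\delta}).\tag{32}$$

To eliminate $\Phi_I$ and $Y$, consider in the half-plane a block $I'$ of length $M/\eta$, followed by $T$ and then $I$. By (a), restoring $T$ has the same mean effect there as on the cylinder, up to $O(\sqrt\eta)$.

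Also by (a), the mean change on appending $M$ sites to a block converges as that block grows. The limit is additive in $M$, so it equals $Mf_\infty$ for a constant $f_\infty$. For $I'$ the limit is reached up to $O(\sqrt\eta)$. Subtracting the two geometries gives
$$\mathbb E\Phi^L-Mf_\infty=\mathbb EU-\mathbb E[\Phi_{I'\cup I}-\Phi_{I'}-\Phi_I]+O(\sqrt\eta).\tag{33}$$

At low momenta, $k_L=z\tanh(\pi\mu\rho)+O(\mu/M)$. Thus $MG^L(sM)/A$ tends to
$$g_\rho(s)=\frac\pi{\sin\pi s}-2\pi\sum_\mu[1-\tanh(\pi\mu\rho)]\sin\pi\mu s .\tag{34}$$
By (25) and (32), the right side of (33) equals $-\frac12(Av)^2\mathcal I+O(\nu^{6-\delta})$, where
$$\mathcal I=\int_0^{1-\eta}(1-\eta-s)(g_\rho^2-s^{-2})\,ds-\log\frac1\eta .$$
Using $g_\rho(s)=g_\rho(1-s)$, we get, up to $O(\sqrt\eta)$,
$$\mathcal I=\frac12\int_0^1\big[g_\rho^2-s^{-2}-(1-s)^{-2}\big]ds-1 .$$
This expression vanishes for $g_\infty=\pi/\sin\pi s$. Parseval's identity therefore gives
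$$\mathcal I=\frac12\int_0^1(g_\rho^2-g_\infty^2)\,ds=-\pi^2\sum_\mu\cosh^{-2}(\pi\mu\rho).$$
Inserting (30) proves (26), and identifies $f_\infty$ with the constant in (2).

For $\rho=\infty$ the leading term is absent. This agrees with the expectation that the correction to a boundary entropy starts at third order in a marginal coupling [16], and with the very small values reported in [7].

### 3.3 The ensemble with zero boundary magnetization

Write $\mathcal D[Y]=\mathbb EY-\mathbb E_0Y$, so that $\Delta_0-\Delta_{\rm r}=\mathcal D[\Phi^L]$. We use three elementary estimates.

**(i)** For every function $Y$,
$$|\mathcal D[Y]|\le \frac CM\sum_{x\ne y}\sup|D_xD_yY| .$$
Indeed, average $Y$ at a fixed number of plus spins. The second difference in that number is an average of $D_xD_yY$ over all pairs, and the number has variance $M/4$ under $\mathbb E$.

**(ii)** If $Y$ depends on $n\le M/2$ spins, then
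$$\mathcal D[Y]=\frac1{M-1}\sum_{x<y}\mathbb E[Y\epsilon_x\epsilon_y]+O\big((n/M)^2\|Y\|_2\big).$$
To see this, expand $Y$ in products of spins. Odd products have $\mathbb E_0$-mean zero. A product of $2j$ spins has mean $(-1)^j\binom{M/2}j/\binom M{2j}$, and the squares of these means sum to at most $(n/M)^{2j}$. Cauchy–Schwarz bounds the terms with $j\ge2$.

**(iii)** On $(1-\eta)M$ sites, the constrained law has density at most $C\eta^{-1/2}$ relative to the free one. By Hölder's inequality, all $O_*$ estimates for such functions also hold under $\mathbb E_0$.

Now halve the block $I$ in (31) repeatedly, down to single sites, where $\Phi=0$. Then $\Phi_I$ is the sum of $V=\Phi-\Phi_1-\Phi_2$ over all nodes.

Consider a node of length $r$, with $\nu$ and $\eta$ evaluated at $r$. By (a), the effect on $V$ of restoring its central gap is within $O(\eta^{1/4})$ of a function $V^{\rm loc}$ of the nearest $\sqrt\eta\,r$ fields. This function is a combination of boundedly many block free energies. By (b) and (i),
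$$|\mathcal D[V^{\rm loc}]|\le C\sqrt\eta\,(r/M)\log r .$$
The rest of $V$ is $q+O_*(\nu^4)$, by (21). Since $q$ is odd in each half, (23) gives
$$\sum_{x<y}\mathbb E[q\epsilon_x\epsilon_y]=\mathbb E[qS_1S_2]=Aw^2r\log2+O(\nu^{4-\delta}r).$$
For $r\le M/2$, estimate (ii) and Eq. (30) now yield
$$\mathcal D[V]=\frac rM\Big[\frac{R\log2}{4\log r}+O(\log^{-2+\delta}r)+O(r/M)\Big].\tag{35}$$

The other contributions are bounded:

- Nodes of bounded length contribute $O(1)$ in total, by (i).
- The term $Y$ in (31) and the local part of the root contribute $o(1)$, in the same way as $V^{\rm loc}$.
- The term $U$ and the rest of the root are $O_*(\nu^2)$, and contribute $o(1)$ by (iii).

The nodes on one level have total length $(1-\eta(M))M$. Summing (35) over the levels $r\approx M2^{-j}$ gives $\frac R4\log\log M+O(1)$. Together with (26), this proves (27).

In particular, the surface free energies of the two ensembles are exactly equal, as found numerically in [7].

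### 3.4 Casimir force

The dependence on $\rho$ enters (31) only through $U$, up to $O(\sqrt\eta)$ from (a). Expanding to first order and using (22),
$$\Phi^L-\Phi^\infty=\sum_{b<b'}H_bH_{b'}(G^L-G^\infty)_{x_bx_{b'}}+O_*(\nu^4),$$
where $x_b$ is a site of the leaf $b$. By (iii), this also holds under $\mathbb E_0$.

By (ii), two leaves of length $\ell$ satisfy $\mathbb E_0H_bH_{b'}=-w^2\ell^2/(M-1)+O(\ell^3/M^2)$. Therefore, up to $O(\nu^{4-\delta})$,
$$\mathbb E_0[\Phi^L-\Phi^\infty]=-Aw^2\int_0^1(1-s)(g_\rho-g_\infty)\,ds=2Aw^2\sum_\mu\frac{1-\tanh(\pi\mu\rho)}\mu .$$
Inserting (30) proves (28).

The force scaling function is $\vartheta=-\rho\,\partial_\rho\Delta$. Its leading deviations from the open boundary are thus
$$\delta\vartheta_{\rm r}\simeq-\frac{\pi^3\rho}{16\log^2M}\sum_\mu\frac{\mu\tanh(\pi\mu\rho)}{\cosh^2(\pi\mu\rho)},\qquad \delta\vartheta_0\simeq-\frac{\pi R\rho}{2\log M}\sum_\mu\frac1{\cosh^2(\pi\mu\rho)} .\tag{36}$$
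The theorem establishes (36) after integration over any fixed interval of $\log\rho$. We do not claim pointwise error bounds for the derivative.

## 4 Conclusions

For independent random boundary spins, the critical Casimir amplitude equals that of an open boundary at every aspect ratio. It is approached as $1/\log^2M$, with an explicit coefficient that does not depend on the anisotropy.

Fixing the boundary magnetization to zero leaves the surface free energy and the limiting integrated force unchanged. However, it slows the convergence of that force to $1/\log M$ and makes the residual free energy diverge. Each factor of two in length contributes about $R\log2/(4\log r)$ to the difference between the ensembles, and these contributions are not summable. Extrapolations for this ensemble must therefore allow for a term $\log\log M$.

We have not computed $R$ or the bounded term in (27). The Hamiltonian limit $z=1$ is not covered, because the strict inequality $2\|\Lambda\|<1$ is lost there.

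## A Appendix

### A.1 Decay of the block data

Let $\omega_x(s)$ be the difference of $\langle\sigma_x\rangle$ between plus and minus boundary conditions on $\mathcal B_x(s)$, with the field at $x$ set to zero. Put $\Omega_x(s)=\sqrt s\,\omega_x(s)$. By (17), $\Omega_x$ is bounded and
$$\Omega_x(t)\le C\,\Omega_x(s),\qquad t\ge s .$$
Let $u_x=\liminf_{s\to\infty}\Omega_x(s)$. Following the idea of [14], we show that $u_x=0$ almost surely.

Let $\mathcal T$ be the difference of the log-partition functions of $\mathcal B_0(4r)$ with plus and minus boundary conditions. By (a), changing the fields in $[-r,r]$ changes $\mathcal T$ by at most $C$. On the other hand, for $|x|\le r$,
$$D_x\mathcal T\ge c\,\omega_x(5r)\ge c\,u_x/\sqrt r .$$
Give these fields the mean $t/\sqrt r$, and denote the corresponding average by $\mathbb E_t$. Integrating the derivative of $\mathbb E_t\mathcal T$ gives
$$\int_0^{t_0}\frac1r\sum_{|x|\le r}\mathbb E_tu_x\,dt\le C,$$
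with $C$ independent of $t_0$.

For fixed $t_0$, the biased laws have densities bounded in $L^2$. Approximating $u_x$ by a function of finitely many fields shows that $\mathbb E_tu_x\to\mathbb Eu_0$, uniformly in $x$. Hence $t_0\mathbb Eu_0\le C$ for every $t_0$. So $u_0=0$ almost surely, and therefore $\Omega_0(s)\to0$.

Put $W_x=\frac12D_xH$. By (9), FKG and (17), we have $0\le W_x\le C$. If $x$ is at least $s$ from the ends of the block, we also have $W_x\le C\Omega_x(s)$. Thus $w=r^{-1}\sum_x\mathbb EW_x\to0$. The Cauchy–Schwarz and Efron–Stein inequalities give
$$w^2\le v\le r^{-1}\sum_x\mathbb EW_x^2\le Cw .$$

The same argument gives $\mathbb E\langle\sigma_y\rangle^2=o(1/r)$ for $y$ at a distance of order $r$ from the block. By (9), (15) and the two-constants theorem, $a\cdot f/\|f\|\to0$ in probability, uniformly over test vectors at fixed $\eta$.

Each $\epsilon^u$ has the law of $\epsilon$, and (18) makes $a(\epsilon^u)\cdot f/\|f\|$ equicontinuous in $u/r$. So the maximum over $u$ tends to zero as well. For sufficiently distant poles we have $|y|<1$ in (14), and its first inequality shows that the normalized $f\cdot Bf'$ tends to zero. The two-constants theorem extends this to all test vectors. By (15), both limits hold in every $L^p$.

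### A.2 Lower bound on the response

Put $H_u=H(\epsilon^u)$. Then $\nabla H_x=-2\epsilon_x\tilde W_x$, where $\tilde W_x$ has the law of $W_x$. Apply (10) and (11) to $\xi=a$ and to $\xi=B\mathbf 1$. The product rule gives, on $I$,
$$\mathbf 1+GB\mathbf 1=\bar\lambda\tilde W+\bar H\,Ga,\qquad B\mathbf 1=a\bar H-\tfrac12\tilde W\nabla\lambda .$$

Pair the first identity with a fixed smooth nonnegative bump $\chi$, rescaled to $I$. The function $G\chi$ is bounded and has increments $O(1/r)$. Let $\chi_1$ be this function, cut off smoothly outside $I$ on the scale $r$. With the norms
$$\|g\|_\pm^2=\int_{-\pi}^\pi(|\varphi|+1/r)^{\pm1}|\hat g(\varphi)|^2d\varphi,$$
in which $G$ is bounded, we obtain
$$cr\le\|\lambda\|\,\|\tilde W\|+\|a\|_-\big(\|\chi\bar H\|_++\|\chi_1\bar H\|_+\big).\tag{37}$$

For $t\ge1$, Eqs. (12) and (15) give $\int|a\cdot\phi_{s+it}|^2ds\le Cr/t$. Integrating over $1\le t\le r$ and using Plancherel's theorem shows that $\|a\|_-^2\le Cr\log r$.

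Expansion of $H$ in products of fields gives
$$\mathbb E(H_{u+j}-H_u)^2\le4\sum_{u<x<u+j}\mathbb EW_x^2,\qquad \mathbb EH_u^2\le Crw .$$
Moreover,
$$\|g\|_+^2\asymp r^{-1}\|g\|^2+\sum_{j\ge1}j^{-2}\|g_{\cdot+j}-g\|^2 .$$
Both squared $+$ norms in (37) therefore have mean at most $Crw\log r$. Also $\mathbb E\|\tilde W\|^2\le Crw$. Averaging (37) gives $c\le\sqrt w\log r$, which completes the proof of (19).

### A.3 Moment bounds

Fix $p\ge4$ and $\delta\le1/10$. We show that for large $r$ and normalized test vectors,
$$\|a\cdot f\|_p\le\nu^{1-\delta},\qquad \|f\cdot Bf'\|_{p/2}\le\nu^{2-3\delta}.\tag{38}$$
By Minkowski's inequality, this gives $X_i=O_*(\nu)$.

Choose $\nu_0$ small and then $r_0$ large. Replace $\nu$ by the majorant
$$\max\big(\nu,\ \nu_0\min\{1,(\log r_0/\log r)^5\}\big).$$
Since $\nu\ge c\log^{-2}r$ by (19), the replacement equals $\nu$ for large $r$. Appendix A.1 gives (38) for $\nu_0^{3D}r_0\le r\le r_0$.

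For $r>r_0$ we use induction along the tree of Section 2.4.3, with $\ell=\lfloor\eta^2r\rfloor$. On this tree $\nu$ varies by at most a factor of two. Test vectors remain test vectors for smaller blocks, because $r\eta(r)$ increases. The induction hypothesis thus gives $\|X_i\|_p\le\nu^{1-2\delta}$ at every node.

By (20), the normalized remainders of a node satisfy
$$|(a-a_*)\cdot f|\le CX_1X_2(X_1+X_2),\qquad |f\cdot(B-B_*)f'|\le CX_1X_2(X_1+X_2)^2,$$
up to $O(\eta^c)$. When $X_1X_2$ is too large for the series to converge, the same bounds follow from (15).

The variables $X_1$ and $X_2$ are independent and bounded by $C\sqrt{\log(1/\eta)}$. Up to powers of $\log(1/\eta)$, the two remainders therefore have norms at most $\nu^{2-4\delta}$ in $L^p$ and $\nu^{3-6\delta}$ in $L^{p/2}$, respectively.

The leaf terms $H_bf_b$ are independent, centered and bounded by $C\sqrt\eta$, with total variance at most $C\nu^2$. Rosenthal's inequality bounds their sum by $C_p\nu$ in $L^p$. Summing over the tree and using (16),
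$$\|a\cdot f\|_p\le C_p\nu+\nu^{2-5\delta},\qquad \|f\cdot Bf'\|_{p/2}\le C\nu^{2-2\delta}\log(1/\eta)+\nu^{3-7\delta}.$$
For small $\nu_0$ these imply (38) and close the induction.

## References

[1] B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model*, Harvard University Press (1973).

[2] H. Hobrecht and A. Hucht, SciPost Phys. **8**, 032 (2020).

[3] H. W. Diehl and A. Nüsser, Z. Phys. B **79**, 69 (1990).

[4] J. L. Cardy, J. Phys. A **24**, L1315 (1991).

[5] F. Iglói, L. Turban and B. Berche, J. Phys. A **24**, L1031 (1991).

[6] M. Pleimling, F. A. Bagaméry, L. Turban and F. Iglói, *Logarithmic corrections in the two-dimensional Ising model in a random surface field*, arXiv:cond-mat/0402188.

[7] L. Cervellera, O. Oing, J. Büddefeld, A. Hahn and A. Hucht, *The anisotropic square lattice Ising model with quenched surface disorder*, arXiv:2409.01434.

[8] A. Aharony, A. B. Harris and S. Wiseman, Phys. Rev. Lett. **81**, 252 (1998).

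[9] A. Dhar and A. P. Young, *Ensemble dependence in the random transverse-field Ising chain*, arXiv:cond-mat/0305664.

[10] S. Smirnov, Ann. of Math. **172**, 1435 (2010).

[11] J. Ding, J. Song and R. Sun, *A new correlation inequality for Ising models with external fields*, arXiv:2107.09243.

[12] H. Duminil-Copin, C. Hongler and P. Nolin, *Connection probabilities and RSW-type bounds for the FK Ising model*, arXiv:0912.4253.

[13] S. C. Park, *Convergence of fermionic observables in the massive planar FK-Ising model*, arXiv:2103.04649.

[14] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[15] J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Physica A **93**, 138 (1978).

[16] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991).
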